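# Drinfeld singular moduli, multiplicative relations, units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiplicative relations modulo units among the $j$-invariants of CM Drinfeld $\mathbb F_q[T]$-modules of rank 2. Suppose that a product of nonzero powers of $n$ distinct such invariants is a rational function times an $S$-unit. We show that their discriminants have degree at most $(2+\varepsilon)\log_q(n^2+\#S)+C(\varepsilon)$, where $C(\varepsilon)$ is effective and independent of $q$. For conjugate invariants, or for maximal orders, $n^2$ can be replaced by $n$, and the coefficient 2 is then optimal. We also bound the rank of the group of all such relations among the conjugates of one invariant. All characteristics and all orders are allowed.

**Keywords:** Drinfeld singular moduli, $S$-units, multiplicative independence, sieves.
**Mathematics Subject Classification:** 11G09, 11G15, 11N36.

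## 1. Introduction

By a theorem of André [An], a non-special irreducible plane curve contains only finitely many pairs of $j$-invariants of CM elliptic curves. Bilu, Masser and Zannier [BMZ] showed that $XY=1$ contains none, which raised the question whether such an invariant can be a unit. Habegger [Hab] proved that this happens at most finitely often, and Bilu, Habegger and Kühne [BHK] that it never does. Herrero, Menares and Rivera-Letelier [HMR] proved finiteness for $S$-units. Exact multiplicative relations among $n$ invariants were treated ineffectively by Pila and Tsimerman [PT], and effectively for $n=3$ by Bilu, Gun and Tron [BGT].

Let $A=\mathbb F_q[T]$ and $k=\mathbb F_q(T)$. From now on, a *singular modulus* is the $j$-invariant of a rank 2 Drinfeld $A$-module over $\bar k$ with complex multiplication. Anglès, Armana, Bosser and Pazuki [AABP] proved two theorems about them.

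* A product $j_1j_2$ is never a nonzero element of $\overline{\mathbb F}_q[T]$ of degree at most $q^2-2$.
* For each $q$, only finitely many singular moduli are units, and their discriminants satisfy $\deg D\le 2q^{2400(q+1)/\ln 2}$.

See also Ran [Ra]. Baker, Pazuki and Pérez-Piña [BPP] extended the finiteness to $S$-units, where $S$ is the set of primes of even degree, and asked about arbitrary finite sets $S$.

We treat hyperbolas and units as a single problem, with any number of factors and any exponents. For an order $\mathcal O$ in an imaginary quadratic extension $K/k$, put
$$\delta(\mathcal O)=\min\{\deg N_{K/k}(z): z\in\mathcal O\setminus A\},$$
and write $\delta(j)=\delta(\mathcal O)$ if $j$ has CM by $\mathcal O$. For odd $q$ this is the degree of the discriminant. For even $q$ it is an upper bound for that degree, and it is defined in the inseparable case too. For fixed $q$, finitely many singular moduli have a given value of $\delta$.

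For a set $S$ of primes of $A$, let $U_S\subset\bar k^\times$ be the group of elements that are units above every prime outside $S$.

**Theorem 1.1.** *For every $\varepsilon>0$ there is an effective constant $C(\varepsilon)$, independent of $q$, with the following property. Let $S$ be a set of primes, at most $s$ of which have odd degree. Let $j_1,\dots,j_n$ be distinct nonzero singular moduli, and let $e_1,\dots,e_n$ be nonzero integers such that*
$$j_1^{e_1}\cdots j_n^{e_n}\in\overline{\mathbb F}_q(T)^\times\, U_S .$$
*Then*
$$\max_i\delta(j_i)\le(2+\varepsilon)\log_q(n^2+s)+C(\varepsilon).$$
*One may replace $n^2$ by $n$ in each of the following cases:*

1. *the $j_i$ are all conjugate over $k$;*
2. *the $j_i$ all have CM by maximal orders;*
3. *$q$ is odd, and any two $j_i$ with the same CM field have the same CM order.*

In these three cases the coefficient 2 is optimal, both in $n$ and in $s$. Indeed, if $\delta(j)=\delta$, then $j$ has $q^{\delta/2+o(\delta)}$ conjugates, and a power of their product lies in $k$. Moreover, the norm of $j$ has at most $q^{\delta/2+o(\delta)}$ prime factors of odd degree (Lemmas 2.2 and 3.7).

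For $n=1$ and $s=0$, the bound of [AABP] is replaced by an absolute constant. For $n=1$ and general $s$, the theorem answers the question of [BPP]. For $n=2$ it removes the restriction on the degree, at the cost of finitely many exceptions: for fixed $q$, the union of *all* the hyperbolas $XY=\gamma$, with $\gamma\in\overline{\mathbb F}_q(T)^\times$, contains finitely many CM points.

The next theorem concerns relations of any length. Let $J(\mathcal O)$ be the set of singular moduli with CM by $\mathcal O$.

**Theorem 1.2.** *Let $\varepsilon>0$, and suppose that $\delta=\delta(\mathcal O)$ exceeds an effective constant depending only on $\varepsilon$. If $S$ contains at most $q^{(1/2-\varepsilon)\delta}$ primes of odd degree, then*
$$\operatorname{rank}\Big\{(e_j)\in\mathbb Z^{J(\mathcal O)}:\prod_j j^{e_j}\in U_S\Big\}\le q^{\varepsilon\delta}.$$

One expects this rank to vanish when $S=\emptyset$ and $\delta$ is large. We can prove this when $q$ is large compared with $\delta$.

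**Theorem 1.3.** *There is an absolute constant $C$ such that, if $K\ne\mathbb F_{q^2}(T)$, $\delta(\mathcal O)\ge3$ and $q\ge C\delta(\mathcal O)^2$, then the elements of $J(\mathcal O)$ are multiplicatively independent modulo units.*

Relations do occur for small $\delta$. In the example of Hayes recalled in [AABP], where $q=3$ and $\delta=2$, the quotient of the two conjugates is the unit $(1+T+\sqrt{T^2-T})^{10}$.

We do not prove that the rank vanishes for fixed $q$ and large $\delta$, nor that $n^2$ can always be replaced by $n$. We have not computed the constants.

The strategy is to find a place at which exactly one of the $j_i$ vanishes. Following Gross and Zagier [GZ] and Dorman [Do], we describe the places where a singular modulus vanishes by embeddings into a quaternion order. A sieve produces about $q^{\delta/2}$ primes of degree almost $\delta/2$ that lie below such places. For primes of this size, divisor bounds and expansion in the class group show that two singular moduli rarely vanish together. We compare the two estimates in Section 4.

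## 2. Preliminaries and basic properties

A *prime* is a monic irreducible element of $A$. It is *odd* or *even* according to the parity of its degree. The letters $P$ and $\ell$ denote primes. We fix an extension to $\bar k$ of $|a|=q^{\deg a}$. Put $B=\mathbb F_{q^2}[T]$ and $L=\mathbb F_{q^2}(T)$. The conjugate, norm and trace for $L/k$ are written $\bar\xi$, $N\xi$ and $\operatorname{Tr}\xi$. The monic norm of an ideal $\mathfrak d$ is $N\mathfrak d$.

Throughout, $\mathcal O\ne B$ is an order with fraction field $K$, conductor $f$, class group $G$ and class number $h$. The excluded order $B$ corresponds to $j=0$. We put
$$\delta=\delta(\mathcal O),\quad g=\Big\lfloor\frac{\delta-1}2\Big\rfloor,\quad w=\lceil\delta^{3/5}\rceil,\quad t=\lceil(\ln\delta)^2\rceil,\quad Y=\frac\delta2-\delta^{2/3}.$$

Implied constants are absolute and effective. The terms $o(\delta)$ and $o(w)$ are effective and uniform in $q$, and in asymptotic statements $\delta$ is assumed large. Thus $q^{O(1)}$, $\delta^{O(1)}$ and $2^{\delta/w}$ are all $q^{o(w)}$. We often use the *divisor bound*: a nonzero element of $B$ of degree $O(\delta)$ has at most $q^{o(\delta)}$ divisors.

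We use Weil's theorem in the following form [Ro, Ch. 9]. In a function field of genus $O(\delta)$, let $\chi$ be a ray class character whose modulus has degree $O(\delta)$ and which is nontrivial on divisors of degree zero. Then
$$\sum_{\deg\mathfrak p=i}\chi(\mathfrak p)\ll\delta q^{i/2}/i.\tag{1}$$

### 2.1. Complex multiplication

The following facts hold also when $K/k$ is inseparable; see [Hay], [Sch] and [Pa, §7.5]. Singular moduli are integral over $A$. The group $G$ acts simply transitively on $J(\mathcal O)$: the class $\eta$ of $\mathfrak a$ multiplies the period lattice by $\mathfrak a^{-1}$, and we write the action as $\eta*j$. The field $K(j)$ is the ring class field of $\mathcal O$, and $\operatorname{Aut}(\bar k/K)$ acts on $J(\mathcal O)$ through the Artin surjection onto $G$. The extension $K(j)/K$ is unramified outside $f$ and splits at $\infty$. Conjugation by an automorphism of $\bar k/k$ that is nontrivial on $K$ acts on $G$ by inversion.

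Every rank 2 lattice in $K$ has a basis with $|x_1u_1+x_2u_2|=\max_i|x_iu_i|$ for all $x_i\in k_\infty=\mathbb F_q((1/T))$. Its covolume is $|u_1u_2|$. In particular, we may write
$$\mathcal O=A[\omega],\qquad\omega^2-b\omega+c=0,\qquad\deg c=\delta,\quad\deg b\le\delta/2,$$
where $1,\omega$ is such a basis. We have $\delta=\delta(\mathcal O_K)+2\deg f$.

Let $\mathcal O_1,\mathcal O_2$ be orders of $K$ with conductors $f_1,f_2$, and let $\mathcal O_0$ be the order of conductor $f_0=\gcd(f_1,f_2)$. We denote their invariants by $\delta_i$, $G_i$ and $h_i$. Let $\Phi_i$ have CM by $\mathcal O_i$, and put $M=\operatorname{Hom}(\Phi_1,\Phi_2)$. For $u\in M$, let $Q(u)\in A$ be the determinant of $u$ in fixed bases of the period lattices. Then $Q$ is a quadratic form, defined up to $\mathbb F_q^\times$, and $Q(u)$ generates the Fitting ideal of $\ker u$.

**Lemma 2.1.** *There is a basis $u_1,u_2$ of $M$ such that*
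$$\deg Q(x_1u_1+x_2u_2)=\max_i(2\deg x_i+d_i),\qquad 0\le d_1\le d_2,\quad d_1+d_2=\delta_1+\delta_2-\delta_0 .$$

*Proof.* Locally at each prime, the period lattices are principal over their orders, and one of the two orders contains the other. So $M$ is locally isomorphic to $(\mathcal O_2:\mathcal O_1)=(f_2/f_0)\mathcal O_0$, and $Q$ takes the value $f_1f_2/f_0^2$, up to a unit, on a local generator. Hence $M$ is an invertible $\mathcal O_0$-ideal, and $Q$ is $f_1f_2/f_0^2$ times its primitive norm form. An orthogonal basis gives $d_1+d_2=\delta_0+2\deg(f_1f_2/f_0^2)$, as required. ∎

### 2.2. Class numbers and class groups

**Lemma 2.2.** *If $\delta(\mathcal O')\le\delta$, then $\mathcal O'$ has class number $q^{\delta(\mathcal O')/2+o(\delta)}$.*

*Proof.* Let $K'$ be the field and $f'$ the conductor of $\mathcal O'$. The class number is
$$\frac{h(\mathcal O_{K'})\,|f'|}{[\mathcal O_{K'}^\times:\mathcal O'^\times]}\prod_{\ell\mid f'}\Big(1-\frac{\epsilon_\ell}{|\ell|}\Big),\qquad\epsilon_\ell\in\{0,\pm1\},$$
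and the product is $\delta^{O(1)}$. So it suffices to treat maximal orders other than $B$.

By Riemann–Roch, $K'$ has genus $g'=\lfloor(\delta(\mathcal O_{K'})-1)/2\rfloor$. Let $q^i+1+a_i$ be its number of points over $\mathbb F_{q^i}$. Up to a factor 2, we have $h(\mathcal O_{K'})=q^{g'}\exp\big(\sum_ia_i/(iq^i)\big)$. Since $|a_i|\le\min(q^i+1,2g'q^{i/2})$, the sum is $O(\ln\delta)$. ∎

**Lemma 2.3.** *Let $\mathcal O'\neq B$ be an order in a separable extension, with $\delta(\mathcal O')\le\delta$. The 2-torsion of its class group has order at most $q^{\delta/4+o(\delta)}$. It has order $q^{o(\delta)}$ if $q$ is odd or $\mathcal O'$ is maximal.*

*Proof.* In this proof, $\omega,b,c$ refer to $\mathcal O'$, and a bar denotes conjugation in its field. If the class of $\mathfrak a$ is 2-torsion, then $\bar{\mathfrak a}=\lambda\mathfrak a$, where the norm of $\lambda$ lies in $\mathbb F_q^\times$. On a subgroup of index at most 2 this norm is a square, and we can make it 1. By Hilbert 90, the class then contains a primitive ideal $Aa+A(\omega-x)$ equal to its conjugate. For this ideal,
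$$a\mid x^2-bx+c,\qquad a\mid b-2x.$$
Thus $a$ divides $b^2-4c\ne0$, which leaves $q^{o(\delta)}$ choices for $a$.

If $q$ is odd or $\mathcal O'$ is maximal, then $a$ determines the ideal. If $q$ is even, then $a\mid b$, and $x^2\equiv c\pmod a$ has at most $|a|^{1/2}\le q^{\delta/4}$ solutions. ∎

**Lemma 2.4.** *Let $j_i\in J(\mathcal O_i)$, where $\mathcal O_i\subset K_i$ has class group $G_i$ of order $h_i$. Write $h_1h_2/I$ for the size of the orbit of $(j_1,j_2)$ under $\operatorname{Aut}(\bar k/K_1)$. If $K_1=K_2$, then $I=h_0$. Otherwise $I\le4\min_i\#G_i[2]$.*

*Proof.* If $K_1=K_2$, then $\widehat{\mathcal O}_1^\times\widehat{\mathcal O}_2^\times=\widehat{\mathcal O}_0^\times$. So the Galois group acts through the full fibre product $G_1\times_{G_0}G_2$.

Otherwise, $\operatorname{Aut}(\bar k/K_1K_2)$ maps onto subgroups $G_i'\subset G_i$ of index at most 2. Let $N_1,N_2$ be the kernels, and let $H$ be the quotient by $N_1N_2$. The image in $G_1'\times G_2'$ has index $\#H$. At least one $K_i$ is separable, so some automorphism of $\bar k/k$ is trivial on exactly one of the two fields. Conjugation by it acts on $H$ both trivially and by inversion. So $H$ is killed by 2, and $\#H\le\#G_i[2]$ for $i=1,2$. ∎

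For $\eta\in G$, put
$$\nu(\eta)=\sum_{\mathfrak d}|N\mathfrak d|^{-1}.$$
The sum is over the ideals $\mathfrak d\ne\mathcal O$ of class $\eta$ that are prime to $f$, satisfy $\deg N\mathfrak d\le\delta$, and have only prime factors of degree greater than $w$. Put $\hat\nu(\chi)=\sum_\eta\nu(\eta)\chi(\eta)$.

**Lemma 2.5.** *We have $\hat\nu(\chi)\ll\delta^2$ for every character $\chi$ of $G$, and $\hat\nu(\chi)\ll\delta q^{-w/2}$ for all but at most two characters.*

*Proof.* The number of ideals prime to $f$ of norm $a$ is at most the number of monic divisors of $a$. This gives the first bound.

Since the infinite place has degree at most 2, estimate (1) applies to all but at most two characters. For these,
$$\prod_{\deg\mathfrak p>w,\ \mathfrak p\nmid f}\big(1-\chi(\mathfrak p)(Z/q)^{\deg\mathfrak p}\big)^{-1}=\exp\Big(\sum_{i>w}a_iZ^i\Big),\qquad a_i\ll\delta q^{-i/2}.$$
The absolute values of the nonconstant coefficients of this series sum to at most $\exp(\sum|a_i|)-1\ll\delta q^{-w/2}$. ∎

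## 3. Zeros of singular moduli

### 3.1. Congruence lemmas

For each odd prime $P$, fix a valuation $v_P$ of $\bar k$ above $P$ with $v_P(P)=1$. The module $\phi^0_T=T+\tau^2$ is the Carlitz module for $B$. Let $\phi$ be its reduction at $v_P$, and put $\pi=\tau^{\deg P}$. Since $P$ stays prime in $B$, we have
$$R:=\operatorname{End}(\phi)=B\oplus B\pi,\qquad\pi^2=P,\qquad\pi\xi=\bar\xi\pi\quad(\xi\in B).$$
To see the first equality, split an endomorphism into its even and odd parts in $\tau$. Both are endomorphisms. The even part commutes with $B$, so it lies in $B$. The odd part times $\pi$ lies in $B$ and has zero constant term, so it is divisible by $P$.

The element $\xi+y\pi$ has reduced trace $\operatorname{Tr}\xi$ and reduced norm $N\xi-P\,Ny$. The two terms of the norm have degrees of different parity, so they cannot cancel. The algebra $R\otimes k$ is ramified at $P$.

For each singular modulus $j$, fix a model $\Phi^j_T=T+z\tau+\tau^2$ with $z^{q+1}=j$. Isogenies between these models have integral coefficients, and their leading coefficients lie in $\mathbb F_{q^2}^\times$.

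A *zero of $\mathcal O$* is a pair $(P,j)$, where $P\nmid f$ is odd, $j\in J(\mathcal O)$ and $v_P(j)>0$. For such a pair $\Phi^j$ reduces to $\phi$, and we obtain an embedding $\iota:K\to L\oplus L\pi$. We call its first component $K\to L$ the *label* of the zero. The label is determined by its value $\xi$ at $\omega$, and when the order is fixed we identify the two.

For $\xi\in B$ of trace $b$, put
$$m(\xi)=N\xi-c=-(\xi^2-b\xi+c).$$

Given zeros $(P,j_1)$ and $(P,j_2)$ of two orders in $K$, reduction gives an injection
$$r:M=\operatorname{Hom}(\Phi^{j_1},\Phi^{j_2})\to R,\qquad r(u)=\alpha(u)+\beta(u)\pi.$$
After tensoring with $k$, it satisfies
$$r(ux)=r(u)\iota_1(x)=\iota_2(x)r(u)\qquad(x\in K).\tag{2}$$
Reduction is bijective on torsion of order prime to $P$. Hence, for $\ell\ne P$,
$$r(u)\in\ell R\ \Longrightarrow\ u\in\ell M.\tag{3}$$
Moreover, for some $\lambda\in\mathbb F_q^\times$,
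$$\lambda Q(u)=N\alpha(u)-P\,N\beta(u).\tag{4}$$
Indeed, the two forms are proportional by (2). They have the same valuation at each $\ell\neq P$, by Tate modules, and the same degree, namely $\deg_\tau u$.

The next three lemmas hold for all orders other than $B$, with no assumption on their size.

**Lemma 3.1.** *Let $(P,j)$ be a zero of $\mathcal O$, and write $\iota(\omega)=\xi+y\pi$.*

1. *We have $\iota^{-1}(R)=\mathcal O$, $y\ne0$, $\operatorname{Tr}\xi=b$, $m(\xi)=P\,Ny$ and $\deg\xi\le\delta/2$.*
2. *We have $v_P(\omega-\xi)>0$ and $1/2\le v_P(j)\le(q+1)\delta$.*

*Proof.* (1) The equality $\iota^{-1}(R)=\mathcal O$ holds away from $P$ by (3). It holds at $P$ because $\mathcal O$ is maximal there. If $y=0$, it would give $\mathcal O=B$. The other assertions follow by taking the reduced trace and norm.

(2) The lower bound for $v_P(j)$ holds because $K(j)/K$ is unramified above $P$.

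Now work in the valuation ring of $v_P$ modulo $z$, where $\Phi^j_T\equiv T+\tau^2$. Let $U$ be the even part of $\Phi^j_\omega$ minus $\phi^0_\xi$. Then $U$ commutes with $T+\tau^2$, and its coefficients lie in the maximal ideal. A leading coefficient $a$ of $U$ would satisfy $a=a^{q^2}$, which forces $a=0$. So $U\equiv0$.

The constant term of $U$ gives $\omega\equiv\xi\pmod z$. Thus $z$ divides $m(\xi)$, which is a nonzero polynomial of degree at most $\delta$. ∎

**Lemma 3.2.** *Let $(P,j_1)$ and $(P,j_2)$ be zeros of $\mathcal O$ and $\mathcal O_2\subset K$ respectively. Let $\xi$ be the value at $\omega$ of the first label.*

1. *If the labels differ, then $\beta$ is injective.*
2. *If the labels agree and $m(\xi)$ is prime to $f$, then $f\mid f_2$.*
3. *Suppose that the labels agree, $\mathcal O_2=\mathcal O$ and $j_2=\eta*j_1$. Then $\eta$ contains a primitive ideal whose norm divides $m(\xi)/P$ and has no odd prime factor. If $\iota_1=\iota_2$, then $j_1=j_2$.*

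*Proof.* Write $\iota_i(\omega)=\xi_i+y_i\pi$. Conjugation by $a\in L^\times$ sends $\xi+y\pi$ to $\xi+(a/\bar a)y\pi$.

(1) If $u\ne0$ and $\beta(u)=0$, then $\iota_2$ is the conjugate of $\iota_1$ by $\alpha(u)$. So the labels agree.

(2) Equality of the labels gives $P\,Ny_2=m(\xi)$. Since $(f_2/f)\omega\in\mathcal O_2+k$, we have $(f_2/f)y_2\in B$. Hence $f^2\mid f_2^2\,m(\xi)$.

(3) We have $Ny_1=Ny_2$. By Hilbert 90, some element of $L^\times$ conjugates $\iota_1$ to $\iota_2$. The space of intertwiners has dimension 2 over $k$, so it equals $r(M)\otimes k$. Hence there is a primitive $u\in M$ with $r(u)=a\in B$ and $\bar ay_2=ay_1$.

Write $M=\mathfrak a^{-1}$ with $\mathfrak a\in\eta$. Then $\mathfrak d=u\mathfrak a$ is a primitive ideal, and by (4) its norm is $Na$ up to a constant. No prime $\ell\ne P$ divides $a$, by (3). Nor does $P$: it does not split in $K$ and does not divide $f$, so $P^2\mid N\mathfrak d$ would contradict primitivity.

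Therefore $a$ and $\bar a$ are coprime, and $Na$ has no odd prime factor. It follows that $\bar a\mid y_1$, so $Na\mid Ny_1$. Finally, if $y_1=y_2$, then $a=\bar a$ is a unit, and $\mathfrak d=\mathcal O$. ∎

The next lemma is a form of Deuring's lifting theorem.

**Lemma 3.3.** *Let $\xi\in B$ have trace $b$. Suppose that $m(\xi)=P\,Ny$, with $P$ odd and $0\ne y\in B$, and that $m(\xi)$ is prime to $f$. Then $\mathcal O$ has a zero $(P,j)$ with label $\xi$ or $\bar\xi$.*

*Proof.* The assignment $\omega\mapsto\xi+y\pi$ defines an embedding $\iota:K\to R\otimes k$. In particular, $P$ does not split in $K$. An order strictly containing $\mathcal O$ contains an element $(\omega-a)/\ell$ with $a\in A$ and $\ell\mid f$. Since $\ell\nmid y$, we get $\iota^{-1}(R)=\mathcal O$.

Let $\Psi$ be one of our models with CM by $\mathcal O_K$. Its reduction $\psi$ is supersingular, because $P$ does not split [BPP, Prop. 2.1]. All supersingular modules of rank 2 over $\overline{A/P}$ are isogenous [Ge]. By Skolem–Noether, there is therefore an isogeny $\psi\to\phi$ carrying the action of $K$ to $\iota$. Write it as $\pi^eu$ with $u$ separable. Then $u:\psi\to\phi$ carries this action to $\pi^{-e}\iota\pi^e$, whose label is $\xi$ or $\bar\xi$.

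The kernel of $u$ has order prime to $P$, so it lifts to a finite submodule of $\Psi$. Let $j$ be the invariant of the quotient. Then $v_P(j)>0$, and the associated embedding is $\pi^{-e}\iota\pi^e$ up to conjugation by $\operatorname{Aut}(\phi)=\mathbb F_{q^2}^\times$. The CM order of $j$ has conductor prime to $P$, so by (3) it equals $\iota^{-1}(R)=\mathcal O$. ∎

### 3.2. Analytic estimates

Let $\mathcal A$ be a finite family of polynomials. For squarefree monic $d$, write
$$\#\{a\in\mathcal A:d\mid a\}=X\rho(d)+r_d,$$
where $\rho$ is multiplicative and $0\le\rho(\ell)\le2/|\ell|$. Call a polynomial *rough* if it has no prime factor of degree at most $w$. The first lemma is Brun's pure sieve.

**Lemma 3.4.** *Let $\Pi$ be a product of distinct primes of degree at most $z\le\delta$. The number of $a\in\mathcal A$ prime to $\Pi$ is*
$$X\prod_{\ell\mid\Pi}(1-\rho(\ell))+O\Big(X\delta^{-20}+\sum_{d\mid\Pi,\ \deg d\le tz}|r_d|\Big).$$

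*Proof.* Truncate inclusion–exclusion after $t-1$ and after $t$ prime factors, and apply Bonferroni's inequalities. Since $\sum\rho(\ell)\le2+2\ln\delta$, the terms with exactly $t$ factors have total density at most $(2+2\ln\delta)^t/t!\ll\delta^{-20}$. ∎

The second lemma uses Rosser's weights for the half-dimensional sieve [Iw2]. We evaluate their main term on a sequence for which they are exact, in the spirit of Selberg's parity examples.

**Lemma 3.5.** *Let $\Lambda$ be an odd integer with $w<\Lambda\le\delta$. Suppose that*
$$\sum_{\deg\ell=i}\rho(\ell)=\frac{1+O(\delta^2q^{-i/2})}{i}\quad(w<i\le\delta),\qquad\sum_{\deg d\le\Lambda+tw}|r_d|\ll X\delta^{-20},$$
*and that $V=\prod_{\deg\ell\le w}(1-\rho(\ell))\gg w^{-2}$. Then $\gg XV\sqrt w/\delta$ members of $\mathcal A$ are rough and have no odd prime factor of degree less than $\Lambda$.*

*Proof.* Let $\mathcal P$ be the set of odd primes of degree less than $\Lambda$, totally ordered in a way that refines the degree. Let $d=P_1\cdots P_e$, with $P_1>\dots>P_e$ in $\mathcal P$. Call $d$ *admissible* if
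$$\deg(P_1\cdots P_i)+\deg P_i\le\Lambda\qquad\text{for every even }i\le e.$$
An admissible $d$ has degree at most $\Lambda$. Put $W(a)=\sum\mu(d)$, the sum being over the admissible divisors of $a$. If $a$ has no factor in $\mathcal P$, then $W(a)=1$.

Otherwise, let $P_0$ be its least factor in $\mathcal P$, and pair each $d$ prime to $P_0$ with $dP_0$. A pair contributes to $W(a)$ only if $d$ is admissible and $dP_0$ is not. In that case
$$\mu(d)=-1,\qquad\deg(dP_0)+\deg P_0>\Lambda.\tag{5}$$
Hence $W(a)\le0$.

If $\deg a=\Lambda$, then (5) cannot hold. Indeed, $a/(dP_0)$ would have odd degree, hence an odd prime factor, and this factor has degree at least $\deg P_0$. So on monic polynomials of degree $\Lambda$, the function $W$ is exactly the indicator function of the primes. Averaging over these polynomials gives
$$\sum_{d\text{ admissible}}\frac{\mu(d)}{|d|}\ge\frac1{2\Lambda}.$$

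The left side is also the mean of $W$ over the residues modulo $\prod_{P\in\mathcal P}P$. Discarding the residues divisible by an odd prime of degree at most $w$ can only increase this mean. The remaining residues have density $\ll w^{-1/2}$. By the Chinese remainder theorem,
$$\sum_{d\text{ admissible, rough}}\frac{\mu(d)}{|d|}\gg\frac{\sqrt w}{\delta}.\tag{6}$$

Admissibility depends only on the number $e_i$ of prime factors of each degree $i$. For $w<i\le\delta$ and $e_i\le\delta$, the $e_i$-th elementary symmetric function of the numbers $\rho(\ell)$ with $\deg\ell=i$ is
$$\frac{i^{-e_i}}{e_i!}\big(1+O(\delta^3q^{-w/2})\big).$$
The same holds for the numbers $1/|\ell|$. As $\prod_{i\le\delta}\exp(1/i)\ll\delta$, replacing $1/|d|$ by $\rho(d)$ changes the sum in (6) by $O(\delta^5q^{-w/2})$.

The required count is at least $\sum_d\mu(d)\,\#\{a\in\mathcal A\text{ rough}:d\mid a\}$, summed over rough admissible $d$. Apply Lemma 3.4 to each term, with $z=w$. Since $\sum_d\rho(d)\ll\delta^2$, the result is $XV\sum_d\mu(d)\rho(d)+O(X\delta^{-18})$. ∎

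### 3.3. Lower bound for the number of zeros

Fix $\theta\in\mathbb F_{q^2}^\times$ of trace zero. We choose $\xi_0\in B$ of trace $b$ such that the quadratic polynomial $F(x)=m(\xi_0+\theta x)\in A[x]$ satisfies
$$\deg F(x)=2g+1\qquad\text{whenever }\deg x<g.\tag{7}$$

If $\delta$ is odd, take $\xi_0=eb$, where $e\in\mathbb F_{q^2}$ has trace 1.

If $\delta$ is even, then $\omega\in\mathbb F_{q^2}((1/T))$ has degree $g+1$, and its leading coefficient is not in $\mathbb F_q$. Let $\xi_0$ be the polynomial part of $\omega$ plus $\theta T^g$. For $\xi=\xi_0+\theta x$, the two factors of $m(\xi)=-(\xi-\omega)(\xi-\bar\omega)$ then have degrees $g$ and $g+1$.

In both cases the leading coefficient of $F$ is the unit $N\theta$.

**Proposition 3.6.** *For at least $q^g\delta^{-3}$ polynomials $x$ of degree less than $g$, the value $F(x)$ is prime to $f$ and has the form*
$$F(x)=\lambda\,d_0^2\,P\,a.\tag{8}$$
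*Here $\lambda\in\mathbb F_q^\times$, $d_0$ is a monic divisor of $T^2+T$, $P$ is an odd prime with $\deg P\ge Y$, and $a$ is a rough product of even primes.*

*Proof.* Put $W_0=(T^2+T)^3$ if $q=2$, and $W_0=1$ otherwise. In each case below, $d_0$ divides $W_0$ and is prime to $f$. The primes $\ell\mid f$ of degree greater than $w$ divide $F(x)$ for at most $2\delta q^{g-w}$ values of $x$ in total. So it suffices to obtain (8) for $\gg q^g\delta^{-5/2}$ values.

*Case $K\ne L$.* For each $\ell\mid W_0$, choose a class of $x$ modulo $\ell^3$ as follows. If possible, choose it so that $\ell\nmid F(x)$. Otherwise $F$ has two distinct roots modulo $\ell$. Then $\ell\nmid f$, because the minimal polynomial of $\omega$ is a square modulo every prime dividing $f$. By Hensel's lemma we can then arrange $\ell^2\,\|\,F(x)$. Let $d_0$ be the product of the primes of this second kind.

Let $\mathcal A$ be the family of values $F(x)/d_0^2$, with $\deg x<g$ and $x$ in the chosen class modulo $W_0$. Take $X=q^g/|W_0|$. Let $\rho(\ell)$ be the proportion of residues modulo $\ell$ that are roots of $F$ if $\ell\nmid W_0$, and let $\rho(\ell)=0$ otherwise. Then $r_d=0$ for $\deg d\le g-6$, and $V\gg w^{-2}$.

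Since $K\ne L$, the plane curve $F=0$ in the variables $T,x$ is absolutely irreducible. It has degree $O(\delta)$, so it has $q^i+O(\delta^2q^{i/2})$ points over $\mathbb F_{q^i}$ [AP]. This gives the hypothesis on $\rho$ in Lemma 3.5.

Apply that lemma with the largest odd $\Lambda\le g-6-tw$. It gives $\gg q^g\delta^{-2}$ values. By (7), each has an odd number of odd prime factors, counted with multiplicity. Since $3\Lambda>2g+1$, there is exactly one. Its degree is at least $\Lambda\ge Y$.

*Case $K=L$.* We follow Iwaniec's treatment of primes of the form $x^2+y^2+1$ [Iw1]. Take $\omega=fe$ with $e\in\mathbb F_{q^2}\setminus\mathbb F_q$, and $\theta=\bar e-e$. Then $\deg f=g+1$ and
$$F(x)=\theta^2(T^g+x)(f-T^g-x).$$
Each of the two monic factors runs through an *interval*, that is, a translate of $\{x:\deg x<g\}$. We require the factor of odd degree $g_1\in\{g,g+1\}$ to be a prime $P$, and we sieve the other factor $f-P$.

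For $\ell\mid W_0$, impose $P\equiv1\pmod{\ell^3}$ if $\ell\mid f$, and $P\equiv f-\ell^2\pmod{\ell^3}$ otherwise. Let $d_0$ be the product of the primes of the second kind, and let $\mathcal A$ be the family of the $(f-P)/d_0^2$.

By Weil's theorem (see [Hsu]), for $\deg d\le\delta$ each invertible class modulo $d$ contains
$$\frac{q^g}{g_1\varphi(d)}+O\big(\delta q^{(g+1)/2}\big)$$
primes of our interval, where $\varphi$ is Euler's function. We therefore take $X=q^g/(g_1\varphi(W_0))$, with $\rho(\ell)=1/(|\ell|-1)$ for $\ell\nmid fW_0$ and $\rho(\ell)=0$ otherwise. Then $V\gg1/w$.

Lemma 3.5 applies with the largest odd $\Lambda\le g/2-w-tw$, and the number of primes $P$ it produces is
$$\gg q^g\delta^{-2}w^{-1/2}.\tag{9}$$
For each of them, $(f-P)/d_0^2$ has even degree less than $4\Lambda$. So it has either no odd prime factor, which gives (8), or exactly two. We bound the number of $P$ of the second type.

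For such a $P$, write $f-P=EP_2$ with $E=d_0^2a'P_1$. Here $P_1$ and $P_2$ are odd primes of degree at least $\Lambda$, with $\deg P_1\le(g+1)/2$, and $a'$ is rough of degree $O(tw)$. By Mertens' estimate, $\sum1/|a'|\ll t$. Also $\sum1/|P_1|\ll tw/\delta$.

For fixed $E$, the polynomial $P_2$ lies in a translate of $\{x:\deg x<g-\deg E\}$, and $g-\deg E\ge\delta/5$. Apply Lemma 3.4 to the values of $x(f-Ex)$ on this set, sieving by the primes $\ell\nmid Ef$ of degree at most $\delta/(5t)$. Here $\rho(\ell)=2/|\ell|$, and the remainders vanish. The number of possible $P_2$ is thus
$$\ll\frac{q^g}{|E|}\cdot\frac{t^2}{\delta^2}\Big(\frac{|Ef|}{\varphi(Ef)}\Big)^2\ll\frac{q^gt^3}{|E|\,\delta^2}.$$
Summing over $E$ gives $O(q^gt^5w\delta^{-3})$. This is negligible compared with (9), because $t^5w^{3/2}=o(\delta)$. ∎

Let $\Xi$ be the set of the elements $\xi_0+\theta x$ given by Proposition 3.6. Call a zero of $\mathcal O$ *good* if its label lies in $\Xi\cup\overline\Xi$. By Lemma 3.1, the prime of a good zero is the prime $P$ in (8).

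Constants, squares and even primes are norms from $B$. So Lemma 3.3 applies to every element of $\Xi$, and
$$\#\{\text{good zeros}\}\ge\tfrac12\#\Xi\ge q^{\delta/2-o(w)}.\tag{10}$$

### 3.4. Upper bounds for common zeros

**Lemma 3.7.** *An order $\mathcal O'\ne B$ with $\delta(\mathcal O')\le\delta$ has at most $q^{\delta(\mathcal O')/2+o(\delta)}$ zeros. At most $q^{o(\delta)}$ of them have a given prime $P$ with $\deg P\ge Y$.*

*Proof.* By Lemma 3.2(3), a zero is determined by $(P,\xi,y)$. By Lemma 3.1, $\xi$ has prescribed trace and degree at most $\delta(\mathcal O')/2$. This leaves at most $q^{\delta(\mathcal O')/2+1}$ choices. Both $P$ and $y$ divide $m(\xi)\ne0$, so the divisor bound gives the first claim.

For given $P$, the condition $P\mid m(\xi)$ puts $\xi$ in at most two classes modulo $P$. This leaves at most $2q^{\delta/2+1-Y}=q^{o(\delta)}$ choices of $\xi$. ∎

We now count pairs of zeros with the same prime, first with different labels and then with equal labels.

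**Proposition 3.8.** *Let $\mathcal O_1=\mathcal O$, and let $\mathcal O_2\ne B$ be an order of $K$ with $\delta_2\le\delta$. Fix an orbit of $\operatorname{Aut}(\bar k/K)$ in $J(\mathcal O)\times J(\mathcal O_2)$. There are at most $q^{\delta_2-\delta_0+o(\delta)}$ triples $(P,j_1,j_2)$ such that $\deg P\ge Y$, the pair $(j_1,j_2)$ lies in this orbit, and $(P,j_1)$ and $(P,j_2)$ are zeros with different labels.*

*Proof.* By Galois transport, we may identify the $\mathcal O_0$-modules $M$ of all pairs in the orbit, together with their forms $Q$. By (2), the map $r=\alpha+\beta\pi$ determines $\iota_1$ and $\iota_2$. So $(P,\alpha,\beta)$ determines the triple, by Lemma 3.2(3). By Lemma 3.2(1), $\beta$ is injective.

Take the basis $u_1,u_2$ of Lemma 2.1. We have $\beta(u_i)\ne0$, and (4) gives $2\deg\beta(u_i)\le d_i-Y$. So the number of possible $\beta$ is at most
$$q^{d_1+d_2-2Y+4}=q^{\delta_2-\delta_0+o(\delta)}.$$

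Fix $\beta$ and the constant $\lambda$ in (4). Extend $Q$, $\alpha$, $\beta$ and the conjugate maps $\bar\alpha,\bar\beta$ to $M\otimes_AB$, the last four $B$-linearly. Then $\lambda Q=\alpha\bar\alpha-P\beta\bar\beta$. Evaluate this at $u^*=\beta(u_2)u_1-\beta(u_1)u_2$, which is killed by $\beta$:
$$\lambda Q(u^*)=\alpha(u^*)\,\bar\alpha(u^*).$$
The left side is fixed, and it has degree $O(\delta)$.

We claim that it is nonzero. If $\alpha(u^*)=0$, then $\alpha=a\beta$ for some $a\in L$. So $r(M)\otimes k=L(a+\pi)$, and (2) gives $\iota_2(K)=L$. If $\bar\alpha(u^*)=0$, then $\alpha=a\bar\beta$ for some $a\in L$. So $r(M)\otimes k=(a+\pi)L$, and $\iota_1(K)=L$. Both conclusions contradict Lemma 3.1(1).

The divisor bound now leaves $q^{o(\delta)}$ choices for $\alpha(u^*)$ and $\bar\alpha(u^*)$. These determine the values of $\alpha$ at $u^*$ and at its conjugate. The two vectors are independent, because $\beta$ is injective on $M$. So $\alpha$ is determined, and then (4) determines $P$. ∎

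**Proposition 3.9.** *Let $1\ne\eta\in G$. The number of good zeros $(P,j)$ for which $(P,\eta*j)$ is a zero with the same label is at most*
$$q^{\delta/2+o(w)}\nu(\eta)+q^{o(\delta)}.$$

*Proof.* By Lemma 3.2(3), the class $\eta$ contains a primitive ideal $\mathfrak d\ne\mathcal O$ whose norm divides the factor $a$ in (8). This ideal is counted by $\nu(\eta)$, and $\deg N\mathfrak d\le\delta-Y$.

There are only $q^{o(\delta)}$ such ideals. Indeed, they correspond to primitive vectors $x_1u_1+x_2u_2$ in Lemma 2.1, where now $d_1+d_2=\delta$. The vectors with $x_2=0$ give one ideal. The others exist only if $d_2\le\delta-Y$, and then they number at most $q^{\delta/2-Y+2}$.

Let $\ell^e\,\|\,N\mathfrak d$. Since $\ell$ is even, there is an $A$-algebra map $B\to A/\ell^e$. Through it, the roots of $F$ modulo $\ell^e$ correspond to $A$-algebra maps $\mathcal O\to A/\ell^e$. There are at most two of these, as $\ell\nmid f$. So $N\mathfrak d\mid F(x)$ for at most
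$$2^{\delta/w}\big(q^g/|N\mathfrak d|+1\big)$$
values of $x$ of degree less than $g$.

Finally, if $F(x)$ has the form (8), then $Ny=F(x)/P$ has at most $(q+1)2^{\delta/w}$ solutions. So each $x$ accounts for at most $q^{o(w)}$ good zeros. Summing over $\mathfrak d$ gives the result. ∎

## 4. Products of singular moduli and units

Suppose that $S$ contains at most $q^{(1/2-\varepsilon)\delta}$ odd primes, and that $\delta$ is large in terms of $\varepsilon$. Then (10) and Lemma 3.7 give
$$\#\{\text{good zeros }(P,j):P\notin S\}\ge q^{\delta/2-o(w)}.\tag{11}$$

### 4.1. Proof of Theorem 1.1

**Proposition 4.1.** *Let $S$ and $\delta$ be as above. Let $\mathcal J$ be a set of nonzero singular moduli that meets $J(\mathcal O)$, with $\delta(j)\le\delta$ for all $j\in\mathcal J$. Suppose that $\#\mathcal J\le q^{(1/4-\varepsilon/2)\delta}$, or that $\#\mathcal J\le q^{(1/2-\varepsilon)\delta}$ and $\mathcal J$ falls under one of the three cases of Theorem 1.1. Then some valuation of $\bar k$ above a prime outside $S$ is positive at exactly one element of $\mathcal J$.*

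*Proof.* We first choose this element. The argument is the expander mixing lemma; compare [JMV] for class groups. Fix $j_0\in J(\mathcal O)$, and put $\Sigma=\{\eta\in G:\eta*j_0\in\mathcal J\}$. By Lemma 2.5 and Parseval's identity,
$$\sum_{\eta,\eta'\in\Sigma}\nu(\eta'\eta^{-1})=\frac1h\sum_\chi\hat\nu(\chi)\Big|\sum_{\eta\in\Sigma}\chi(\eta)\Big|^2\ll\frac{\delta^2(\#\Sigma)^2}h+\delta q^{-w/2}\,\#\Sigma.$$
By Lemma 2.2, $\#\Sigma/h\le q^{-w}$. Hence there is $j_1\in\mathcal J\cap J(\mathcal O)$ with
$$\sum_{\eta:\ \eta*j_1\in\mathcal J}\nu(\eta)\le q^{-w/3}.\tag{12}$$

Let $\sigma$ be a Haar-random element of $\operatorname{Aut}(\bar k/K)$. The left side of (11) equals
$$h\sum_{P\notin S}\operatorname{Prob}\big((P,\sigma j_1)\text{ is a good zero}\big).$$
For $j_2\in\mathcal J\setminus\{j_1\}$, put
$$\kappa(j_2)=h\sum_P\operatorname{Prob}\big((P,\sigma j_1)\text{ is a good zero and }v_P(\sigma j_2)>0\big).$$
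It suffices to show that $\sum\kappa(j_2)$ is smaller than the left side of (11). Some valuation $v_P\circ\sigma$ then has the required property.

Let $\mathcal O_2\subset K_2$ be the order of $j_2$, and let $I$ be as in Lemma 2.4. At most one prime of degree at least $Y$ divides $f_2$. By Lemma 3.7, it contributes at most $q^{o(\delta)}$ to $\kappa(j_2)$. For the other primes, each triple $(P,\sigma j_1,\sigma j_2)$ that is counted consists of two zeros, and it has weight $I/h_2$. By Lemma 3.7 there are at most $q^{\delta_2/2+o(\delta)}$ such triples. Lemma 2.2 then gives
$$\kappa(j_2)\le I\,q^{o(\delta)}.\tag{13}$$
We distinguish three cases.

*Case $\mathcal O_2=\mathcal O$.* Here $I=h_2$. Write $j_2=\eta*j_1$. Propositions 3.8 and 3.9 give
$$\kappa(j_2)\le q^{\delta/2+o(w)}\nu(\eta)+q^{o(\delta)}.$$

*Case $K_2=K$ and $\mathcal O_2\ne\mathcal O$.* Here $I=h_0$, so (13) gives $\kappa(j_2)\le q^{\delta_0/2+o(\delta)}$. Since $\delta_2\le\delta$, we have $f\nmid f_2$. By Lemma 3.2(2), the labels differ in every triple that is counted. Proposition 3.8 therefore gives a second bound,
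$$\kappa(j_2)\le\frac{h_0}{h_2}\,q^{\delta_2-\delta_0+o(\delta)}=q^{(\delta_2-\delta_0)/2+o(\delta)}.$$
The geometric mean of the two bounds gives $\kappa(j_2)\le q^{\delta/4+o(\delta)}$.

*Case $K_2\ne K$.* One of the two fields is separable. So (13) and Lemmas 2.3 and 2.4 give $\kappa(j_2)\le q^{\delta/4+o(\delta)}$.

Summing, and using (12), we obtain
$$\sum_{j_2}\kappa(j_2)\le q^{\delta/2-w/3+o(w)}+\#\mathcal J\cdot q^{\delta/4+o(\delta)}.$$
Under the first hypothesis on $\#\mathcal J$, this is smaller than the bound in (11).

Under the second hypothesis, the second case does not occur. If the third case occurs, then $q$ is odd or $\mathcal O$ is maximal. Then $K$ is separable, because the only inseparable maximal order has $\delta=1$. Lemma 2.3 gives $I=q^{o(\delta)}$, so the factor $q^{\delta/4}$ disappears, and we conclude as before. ∎

*Proof of Theorem 1.1.* Number the $j_i$ so that $\delta=\delta(j_1)$ is maximal, and let $\mathcal O$ be the order of $j_1$. Let $\varepsilon'>0$. Suppose that $\delta$ is large in terms of $\varepsilon'$, and that
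$$4(n^2+s)\le q^{(1/2-\varepsilon')\delta},$$
with $n$ in place of $n^2$ in the three special cases. It suffices to reach a contradiction, since $\varepsilon'$ can be chosen small in terms of $\varepsilon$.

Since $\infty$ splits in $K(j_1)/K$, the constant field of $K(j_1)$ has degree at most 2 over $\mathbb F_q$. So $j_1$ has at least $h/2>n$ conjugates over $K\overline{\mathbb F}_q$. Choose $\sigma\in\operatorname{Aut}(\bar k/K\overline{\mathbb F}_q)$ with $\sigma j_1\notin\{j_1,\dots,j_n\}$. Then
$$\prod_i(\sigma j_i)^{e_i}j_i^{-e_i}\in U_S.$$

Collect equal terms, and let $\mathcal J$ be the set of singular moduli with nonzero exponent. It contains $\sigma j_1$, has at most $2n$ elements, and involves no new CM order. By Proposition 4.1, the product has nonzero valuation above some prime outside $S$. This is a contradiction. ∎

### 4.2. Proof of Theorem 1.2

Identify $J(\mathcal O)$ with $G$ by means of a base point $j_0$. The lattice of relations is stable under $G$, by the Galois action. Its complex span therefore has a basis $\mathcal X$ consisting of characters, and we must bound $e=\#\mathcal X$. We have
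$$\sum_P\sum_{\chi\in\mathcal X}\Big|\sum_{\eta\in G}\chi(\eta)\,v_P(\eta*j_0)\Big|^2=0,\tag{14}$$
where $P$ runs over the odd primes outside $S$ with $P\nmid f$ and $\deg P\ge Y$.

Put $\Theta(\eta)=\sum_{\chi\in\mathcal X}\chi(\eta)$. The Cauchy–Schwarz inequality, Parseval's identity and Lemma 2.5 give
$$\sum_\eta|\Theta(\eta)|\le h\sqrt e$$
and
$$\sum_\eta\nu(\eta)|\Theta(\eta)|\le\Big(\hat\nu(1)\sum_{\chi,\chi'\in\mathcal X}|\hat\nu(\chi\bar\chi')|\Big)^{1/2}\ll\delta^2\big(\sqrt e+e\,q^{-w/4}\big).$$

Expand the squares in (14). A pair of zeros $(P,j)$, $(P,\eta*j)$ contributes $v_P(j)v_P(\eta*j)\Theta(\eta)$. By Lemma 3.1, the product of the two valuations lies between $1/4$ and $q^{o(w)}$. By Proposition 3.8, the pairs with different labels contribute at most $q^{o(\delta)}h\sqrt e$ in absolute value.

For each prime and each label, the pairs sharing that prime and that label contribute a sum of squares. So we obtain a lower bound by keeping only the good labels. Among these pairs, those with $\eta=1$ contribute at least $e\,q^{\delta/2-o(w)}$, by (11). Those with $\eta\ne1$ are bounded by Proposition 3.9. Altogether, using Lemma 2.2,
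$$e\,q^{\delta/2-o(w)}\le e\,q^{\delta/2-w/4+o(w)}+\sqrt e\;q^{\delta/2+o(\delta)}.$$
For large $\delta$, the first term on the right is at most half of the left side. Hence $e\le q^{o(\delta)}$. ∎

### 4.3. Proof of Theorem 1.3

We first show that $F$ takes a value $\lambda P$ with $\lambda\in\mathbb F_q^\times$ and $\deg P=2g+1$.

Let $x_0=(\omega-\xi_0)/\theta$, which is a root of $F$, and put $K'=k(x_0)$ and $\mathcal O'=A[x_0]$. We have $\mathcal O'\otimes B=\mathcal O\otimes B$. So $K'$ has constant field $\mathbb F_q$ and genus $g-\deg f$, and $\mathcal O'$ has conductor $f$.

Consider the divisors of $K'$ prime to $f$, modulo the divisors of functions that are units of $\mathcal O'$ at the primes dividing $f$. For $q\ge\delta^2$, the number $h'$ of classes of degree zero satisfies
$$h'\le(\sqrt q+1)^{2(g-\deg f)}(q+1)^{\deg f}\le(\sqrt q+1)^{2g}\le3q^g.$$
By (1) and orthogonality of characters, each class of degree $2g+1$ contains
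$$\frac{q^{2g+1}/h'+O(\delta q^{g+1/2})}{2g+1}$$
places. This number is positive when $q\ge C\delta^2$.

The polar divisor $E$ of $x_0$ has degree $2g+1$. Indeed, $|x_0|=q^{\delta/2}$ at the single infinite place if $\delta$ is odd. If $\delta$ is even, $x_0$ has absolute values $q^g$ and $q^{g+1}$ at the two infinite places. So some element $a_1x_0+a_2$ of $\mathcal O'$ has divisor $\mathfrak p-E$, where $\mathfrak p$ is a place of odd degree $2g+1$. The norm of this element is irreducible, so $a_1\ne0$.

The bound on the poles forces $a_1\in\mathbb F_q^\times$. For odd $\delta$, this is because $|a_1x_0|\ne|a_2|$. For even $\delta$, the difference of the two conjugates of the element has absolute value $|a_1|q^{g+1}$, which must be at most $q^{g+1}$. Hence $F(-a_2/a_1)=\lambda P$, as claimed.

Since $\delta\ge3$, we have $\deg P>\delta/2$. In particular $P\nmid f$, and Lemma 3.3 gives a zero $(P,j)$ whose label $\xi$ satisfies $m(\xi)=\lambda P$. By Lemma 3.1, the label of any zero $(P,j')$ of $\mathcal O$ is congruent to $\xi$ modulo $P$ and has degree at most $\delta/2$. It therefore equals $\xi$, and Lemma 3.2(3) gives $j'=j$.

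So $v_P$ is positive at exactly one element of $J(\mathcal O)$. By the Galois action, every element of $J(\mathcal O)$ has such a valuation, and the theorem follows. ∎

## References

[AABP] B. Anglès, C. Armana, V. Bosser, F. Pazuki, *Drinfeld singular moduli, hyperbolas, units*, arXiv:2404.01075.

[An] Y. André, *Finitude des couples d'invariants modulaires singuliers sur une courbe algébrique plane non modulaire*, J. reine angew. Math. 505 (1998).

[AP] Y. Aubry, M. Perret, *A Weil theorem for singular curves*, in Arithmetic, Geometry and Coding Theory, de Gruyter, 1996.

[BGT] Yu. Bilu, S. Gun, E. Tron, *Effective multiplicative independence of three singular moduli*, Algebra Number Theory 20 (2026).

[BHK] Yu. Bilu, P. Habegger, L. Kühne, *No singular modulus is a unit*, Int. Math. Res. Not. (2020).

[BMZ] Yu. Bilu, D. Masser, U. Zannier, *An effective "theorem of André" for CM-points on a plane curve*, Math. Proc. Cambridge Philos. Soc. 154 (2013).

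[BPP] L. Baker, F. Pazuki, P. Pérez-Piña, *Drinfeld modules in rank 2 with CM and S-unit j-invariants*, arXiv:2606.05820.

[Do] D. Dorman, *On singular moduli for rank 2 Drinfeld modules*, Compositio Math. 80 (1991).

[Ge] E.-U. Gekeler, *On finite Drinfeld modules*, J. Algebra 141 (1991).

[GZ] B. Gross, D. Zagier, *On singular moduli*, J. reine angew. Math. 355 (1985).

[Hab] P. Habegger, *Singular moduli that are algebraic units*, Algebra Number Theory 9 (2015).

[Hay] D. Hayes, *Explicit class field theory in global function fields*, in Studies in Algebra and Number Theory, Academic Press, 1979.

[HMR] S. Herrero, R. Menares, J. Rivera-Letelier, *There are at most finitely many singular moduli that are S-units*, Compositio Math. 160 (2024).

[Hsu] C.-N. Hsu, *The distribution of irreducible polynomials in $\mathbb F_q[t]$*, J. Number Theory 61 (1996).

[Iw1] H. Iwaniec, *Primes of the type $\varphi(x,y)+A$ where $\varphi$ is a quadratic form*, Acta Arith. 21 (1972).

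[Iw2] H. Iwaniec, *The half dimensional sieve*, Acta Arith. 29 (1976).

[JMV] D. Jao, S. D. Miller, R. Venkatesan, *Expander graphs based on GRH with an application to elliptic curve cryptography*, J. Number Theory 129 (2009).

[Pa] M. Papikian, *Drinfeld Modules*, Graduate Texts in Mathematics 296, Springer, 2023.

[PT] J. Pila, J. Tsimerman, *Multiplicative relations among singular moduli*, arXiv:1412.8260.

[Ra] Z. Ran, *Heights and singular moduli of Drinfeld modules*, arXiv:2303.04324.

[Ro] M. Rosen, *Number Theory in Function Fields*, Graduate Texts in Mathematics 210, Springer, 2002.

[Sch] A. Schweizer, *On singular and supersingular invariants of Drinfeld modules*, Ann. Fac. Sci. Toulouse 6 (1997).
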